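\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\hs}{\hat{s}}
\newcommand{\ts}{\tilde{s}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Sharp oracle inequalities in density estimation\\ for arbitrary linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $M$ arbitrary linear models and $n$ observations with density $s$, we build an average of two projection estimators whose $L^2$-loss exceeds that of the best projection estimator by at most $Cv^2(\ln M+x)/n$, with probability at least $1-e^{-x}$. The variance factor $v^2\leq\|s\|_\infty$ need not be known. All the estimators use the whole sample, and the sup-norms of the functions in the models are unrestricted. We also give a rule that selects a single model. Both remainders are optimal up to absolute constants. Under the assumption of Lerasle's theorem on resampling penalties, averaging two estimators improves the leading constant from $1+100\epsilon_n$ to $1+C\epsilon_n^2$.
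\end{abstract}

\noindent{\bf Key words:} Density estimation, optimal model selection, aggregation, resampling methods, median of means.

\noindent{\bf Mathematics Subject Classification:} 62G07, 62G09.

\section{Introduction}
The data-driven choice of a least-squares density estimator has been studied since the work of Rudemo \cite{Ru82} on cross-validation. Barron, Birg\'e \& Massart \cite{BBM99} developed a general non-asymptotic theory for it. Lerasle \cite{Le12} then proved that the resampling penalties of Arlot \cite{Ar09} select an estimator whose loss is asymptotically equivalent to the smallest loss in the collection. Results of the same type were obtained for leave-$p$-out by Celisse \cite{Ce14}, for $V$-fold methods by Arlot \& Lerasle \cite{AL16}, and for general kernels by Lerasle, Magalh\~aes \& Reynaud-Bouret \cite{LMR16}. All of them restrict the sup-norm of the functions in the models and have a leading constant larger than $1$. We remove both limitations and determine the exact order of the remainder term.

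\subsection{Least-squares estimators}
Let $X,X_1,\dots,X_n$, $n\geq2$, be i.i.d.\ with law $P$ and density $s\in L^2(\mu)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu)$, $P_n$ for the empirical measure, and $\nu_n=P_n-P$.

A model $S_m$ is the closed linear span of an at most countable orthonormal family $(\psi_\lambda)_{\lambda\in m}$ with $\sum_\lambda\psi_\lambda(z)^2<\infty$ for all $z$. This requirement is automatic in finite dimension. It only ensures that the projection estimator
$$\hs_m=\frac1n\sum_{i=1}^n\Phi_m(X_i),\qquad\text{where }\Phi_m(z)=\sum_{\lambda\in m}\psi_\lambda(z)\psi_\lambda,$$
belongs to $L^2(\mu)$. A function $t\in S_m$ is evaluated by $t(z)=\langle t,\Phi_m(z)\rangle$, and sums are evaluated term by term. Let $\Pi_m$ be the orthogonal projection onto $S_m$ and $s_m=\Pi_ms$. We put
$$L_m=\|s-\hs_m\|^2,\qquad R_m=n\E L_m,\qquad D_m=n\E\|\hs_m-s_m\|^2,\qquad\delta_{m,m'}=\|\hs_m-\hs_{m'}\|,$$
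and, as in \cite{Le12},
$$v_{m,m'}^2=\sup_{t\in S_m+S_{m'},\,\|t\|\leq1}\Var(t(X)),\qquad e_{m,m'}=\frac1n\sup_{t\in S_m+S_{m'},\,\|t\|\leq1}\|t\|_\infty^2.$$
Whatever the models, $v_{m,m'}^2\leq\|s\|_\infty$. In contrast, $e_{m,m'}$ can be arbitrarily large or infinite.

\subsection{Model selection}
Given a collection $(S_m)_{m\in\M}$, we look for an estimator whose loss is, with large probability, close to the random benchmark $\inf_mL_m$. Such bounds are called trajectorial oracle inequalities.

\subsubsection{Resampling penalties}
Suitably normalized, all exchangeable resampling schemes lead to the same penalized criterion \cite[Lemma 5.3]{Le12}, namely
\begin{equation}\label{crit}
\crit(m)=-\|\hs_m\|^2+\frac2{n(n-1)}\sum_{i=1}^n\|\Phi_m(X_i)-\hs_m\|^2.
\end{equation}
Fix $\gamma>1$, let $N_m$ be the number of models $m'$ with $\lfloor R_{m'}\rfloor=\lfloor R_m\rfloor$, and let
$$l_{m,m'}=\ln\big[(1+N_m)(1+N_{m'})(1+R_m)(1+R_{m'})\big]+(\ln n)^\gamma.$$
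The main assumption of \cite{Le12}, in the form in which it is used there, is the following.

\medskip
\noindent{\bf Assumption [V]:} {\it The $l_{m,m'}$ are finite and, for some $\epsilon_n\to0$ and all $m,m'$,}
$$v_{m,m'}^2\,l_{m,m'}\leq\epsilon_n^2(R_m\vee R_{m'}),\qquad e_{m,m'}\,l_{m,m'}^2\leq\epsilon_n^4(R_m\vee R_{m'}).$$

Theorem 2.5 of \cite{Le12} states that, under {\bf[V]}, a minimizer $\hat m$ of (\ref{crit}) satisfies
\begin{equation}\label{old}
\p\Big(L_{\hat m}\leq(1+100\epsilon_n)\inf_mL_m\Big)\geq1-Ce^{-\frac12(\ln n)^\gamma}.
\end{equation}
For $M$ models and a confidence level $1-e^{-x}$, the later bounds of \cite{AL16,LMR16} have a leading constant $1+\theta$ and a remainder at least of order $(\ln M+x)^2/(\theta n)$. They require $s$ and the $e_{m,m}$ to be bounded, and a further condition such as nested models or bounded projections $s_m$. Birg\'e \cite{Bi14} and Lerasle \& Oliveira \cite{LO11} avoid sup-norm conditions on the models, but their leading constants do not approach $1$.

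\subsubsection{Aggregation}
A leading constant equal to $1$ can be reached by combining estimators. In density estimation this is known when the candidates are fixed or computed on a separate sample, see Rigollet \& Tsybakov \cite{RT07} and Bellec \cite{Be17}. The latter obtains the optimal remainder $(\ln M+x)/n$ for a bounded density and a bounded dictionary. With a separate sample, however, the benchmark is no longer $\inf_mL_m$.

Results without sample splitting are available in regression with Gaussian or sub-Gaussian noise \cite{LB06,DS12,DRXZ14,Be18,Pe26}. Our model is the theorem of Bellec \cite{Be18}, and we follow its principle: the error made in comparing two estimators should be controlled by the observed distance between them. The difficulty is that the vectors $\Phi_m(X_i)$ may be heavy-tailed, even when $s$ is bounded. The two new ingredients are a resampling estimator of $L_m-L_{m'}$ with sub-Gaussian deviations, and a dimension-free small ball inequality used to analyze it.

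\medskip
Section \ref{S2} contains the procedures, the oracle inequalities and the lower bounds. Section \ref{S3} applies them to histograms, Fourier spaces and kernels. The proofs are in Section \ref{S4}, and the probabilistic tools are in the Appendix, Section \ref{S5}.

\section{Main results}\label{S2}
The letters $c$ and $C$ denote positive absolute constants whose values may change. Numbered constants are fixed. Medians are lower medians.

\subsection{Estimation of the differences of losses}
Fix $m,m'$ and let $Y_i=\Phi_m(X_i)-\Phi_{m'}(X_i)$ and $\hat u=n^{-1}\sum_iY_i=\hs_m-\hs_{m'}$. Since
$$L_m-L_{m'}=\|\hs_m\|^2-\|\hs_{m'}\|^2-2P\hat u,$$
we have to estimate $P\hat u$ with the data that produced $\hat u$. Let $V$ be an integer with $1\leq V\leq n/2000$. Put $b=\lfloor n/(2V)\rfloor-102$ and $k=n-2Vb$, so that
$$204V\leq k<206V,\qquad b\geq n/(3V).$$

\noindent{\bf Resampling algorithm}
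\begin{enumerate}
\item Draw an index $j$ uniformly. Let $J$ consist of $j$ and of the $k-1$ other indices with the largest $\|Y_i-Y_j\|$. Ties are broken by a uniformly random ordering.
\item Split the remaining indices uniformly at random into $2V$ blocks of size $b$. Let $I_+$ be the union of the first $V$ blocks and $I_-$ the union of the others. Put
$$w_\pm=\frac1n\Big(\sum_{i\in J}Y_i+2\sum_{i\in I_\pm}Y_i\Big),\qquad\text{so that }\hat u=\frac{w_++w_-}2.$$
\item Let $T_\pm$ be the median of the empirical means of the function $w_\pm$ over the $V$ blocks of $I_\mp$.
\item Let $T_V$ be the median of the law of $(T_++T_-)/2$ given the data.
\end{enumerate}
For $V>n/2000$ we put $T_V=0$. In all cases, let
$$\Delta_V(m,m')=\|\hs_m\|^2-\|\hs_{m'}\|^2-2T_V.$$

\begin{prop}\label{key}
There is an absolute constant $C_0$ such that, if $V\leq n/2000$ and $\rho=C_0v_{m,m'}\sqrt{V/n}$, then
\begin{equation}\label{keyeq}
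\p\Big(|\Delta_V(m,m')-(L_m-L_{m'})|>\rho\,\delta_{m,m'}+\rho^2\Big)\leq3e^{-V}.
\end{equation}
If $\|s\|_\infty\leq B$, then (\ref{keyeq}) holds for every $V\geq1$ with $\rho=C_0\sqrt{BV/n}$.
\end{prop}
{\bf Comments:} Up to the term $\rho^2$, this is the accuracy that a second, independent sample would give. Step 3 is the median of means of \cite{NY83}, used for estimator selection in \cite{LO11}. Step 1 deals with cancellations. A few very large $Y_i$ may cancel in $\hat u$, and a split that separates them would make $\|w_\pm\|$ much larger than $\|\hat u\|$. We show that it suffices to share $O(V)$ observations between the two halves.

\subsection{Oracle inequalities for arbitrary models}
Let $\M$ be finite. Given estimates $\Delta(m,m')$ of $L_m-L_{m'}$, we select
\begin{equation}\label{sel}
\hat m\in\arg\min_{m\in\M}\max_{m'\in\M}\Delta(m,m').
\end{equation}
Given also a function $\pi:\M\to\R_+$, we define
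$$\Gamma(m_1,m_2)=\max_{m\in\M}\Big\{\frac12\sum_{i=1}^2\Big[\Delta(m_i,m)+\frac{\delta_{m_i,m}^2}{24}+\pi(m_i)\Big]-3\pi(m)\Big\}-\frac{\delta_{m_1,m_2}^2}4$$
and
\begin{equation}\label{agg}
(\hat m_1,\hat m_2)\in\arg\min_{\M^2}\Gamma,\qquad\ts=\frac{\hs_{\hat m_1}+\hs_{\hat m_2}}2.
\end{equation}
Rules based on robust pairwise comparisons appear in \cite{LO11,LM16}. The use of two candidates goes back to Audibert's star algorithm \cite{Au07}, and midpoints are used in \cite{Me15,KRV22}.

\begin{theo}\label{main}
Let $s\in L^2(\mu)$ and let $\M$ be any collection of $M$ models. Let $x\geq1$ and $y=x+\ln M$. Define $\hat m$ and $\ts$ by (\ref{sel}) and (\ref{agg}), with $\Delta=\Delta_{\lceil4y\rceil}$ and $\pi=0$. If $y\leq10^{-4}n$, the following holds on an event of probability at least $1-e^{-x}$.
\begin{enumerate}
\item With $v=\max_{m,m'}v_{m,m'}$,
\begin{align}
\|s-\ts\|^2&\leq\min_{m\in\M}\|s-\hs_m\|^2+C\,\frac{v^2(\ln M+x)}n,\label{OI1}\\
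\|s-\hs_{\hat m}\|&\leq\min_{m\in\M}\|s-\hs_m\|+C\sqrt{\frac{v^2(\ln M+x)}n}.\label{OI2}
\end{align}
\item More generally, for all $a\geq0$ and $0\leq\epsilon\leq c$ such that
\begin{equation}\label{loc}
\forall m,m'\in\M,\qquad\frac{v_{m,m'}^2\,y}n\leq a^2+\epsilon^2(L_m\vee L_{m'}),
\end{equation}
we have
$$\|s-\ts\|^2\leq(1+C\epsilon^2)\min_mL_m+Ca^2,\qquad\sqrt{L_{\hat m}}\leq(1+C\epsilon)\min_m\sqrt{L_m}+Ca.$$
\end{enumerate}
If $v^2$ is replaced by $\|s\|_\infty$, then (\ref{OI1}) and (\ref{OI2}) hold with probability at least $1-e^{-x}$ without restriction on $y$.
\end{theo}
{\bf Comments:}
\begin{itemize}
\item The procedures depend only on the data, the models and $x$. The quantities $e_{m,m'}$ do not appear, and the risks $R_m$ may be small, large or infinite.
\item Inequality (\ref{OI2}) gives $L_{\hat m}\leq(1+\theta)\min_mL_m+Cv^2y/(\theta n)$ for all $\theta\in(0,1]$. Thus, even for the selection of one model, the factor $y^2$ of \cite{AL16,LMR16} becomes $y$ and the conditions on the models disappear.
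\item Condition (\ref{loc}) with $a=0$ is the first half of {\bf[V]}, written with losses instead of risks. It is useful when $s$ is unbounded, see Section \ref{Fourier}.
\item The numerical constants, including those in the algorithm, are large. We have not optimized them and make no claim about small samples.
\end{itemize}

The next result covers infinite collections.

\begin{theo}\label{weights}
Let $\M$ be any countable collection of models, with weights such that $\sum_me^{-x_m}\leq1$.
\begin{enumerate}
\item For every $B>0$ there is an estimator $\ts$ such that, if $\|s\|_\infty\leq B$, then for all $x\geq1$, with probability at least $1-e^{-x}$,
$$\|s-\ts\|^2\leq\inf_{m\in\M}\Big\{\|s-\hs_m\|^2+C\frac{B(x_m+x)}n\Big\}.$$
In particular, $\E\|s-\ts\|^2\leq\inf_m\{\E\|s-\hs_m\|^2+CB(1+x_m)/n\}$.
\item For every $x\geq1$ and every $\omega:\R_+\to\R_+$ tending to infinity, there is an estimator $\ts$ such that, for all bounded $s$, with probability at least $1-e^{-x}$,
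$$\|s-\ts\|^2\leq\inf_{m\in\M}\Big\{\|s-\hs_m\|^2+\frac{4x_m\omega(x_m)+C\|s\|_\infty x+K}n\Big\},$$
where $K$ depends only on $\omega$ and $\|s\|_\infty$.
\end{enumerate}
\end{theo}
{\bf Comments:} With unequal weights and no known bound on $s$, we lose the factor $\omega$, which may grow arbitrarily slowly. We do not know whether this loss can be avoided. A similar question is raised in \cite{Be17} for fixed dictionaries.

\subsection{Resampling penalties}
Under {\bf[V]}, the ordinary criterion (\ref{crit}) is sufficient, provided that it is minimized twice. Let
\begin{equation}\label{two}
\hat m_1\in\arg\min_m\crit(m),\qquad\hat m_2\in\arg\min_m\Big\{\crit(m)-\frac14\|\hs_m-\hs_{\hat m_1}\|^2\Big\}.
\end{equation}
If $\M$ is infinite, we assume that these minima are attained.

\begin{theo}\label{resamp}
Assume that $\M$ is countable, that the $l_{m,m'}$ are finite, and that, for some $\epsilon_n\leq c$,
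\begin{equation}\label{Vweak}
\forall m,m'\in\M,\qquad(v_{m,m'}^2l_{m,m'})\vee(e_{m,m'}l_{m,m'}^2)\leq\epsilon_n^2(R_m\vee R_{m'}).
\end{equation}
Then the models (\ref{two}) satisfy
$$\p\Big(\Big\|s-\frac{\hs_{\hat m_1}+\hs_{\hat m_2}}2\Big\|^2\leq(1+C\epsilon_n^2)\inf_{m\in\M}\|s-\hs_m\|^2\Big)\geq1-5e^{-(\ln n)^\gamma}.$$
\end{theo}
{\bf Comments:} Assumption {\bf[V]} implies (\ref{Vweak}) for large $n$. The rate in (\ref{old}) is therefore squared, under a weaker assumption, by a rule without any tuning parameter.

\subsection{Optimality}
In this section, $\mu$ is the Lebesgue measure on $[0,1]$. The first result adapts to projection estimators the lower bounds known for fixed dictionaries \cite{Be17}.

\begin{prop}\label{low}
Let $M\geq2$, $x\geq4$ and $y=x+\ln M\leq n/100$.
\begin{enumerate}
\item There are $M$ models such that, for every estimator $\hat t$, some density $s\leq2$ satisfies
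$$\p\Big(\|s-\hat t\|^2\geq\min_m\|s-\hs_m\|^2+\frac y{40n}\Big)>e^{-x}.$$
\item There are $M$ models such that, for every selection rule $\hat m$, some density $s\leq2$ satisfies
$$\p\Big(\|s-\hs_{\hat m}\|\geq\min_m\|s-\hs_m\|+\frac1{13}\sqrt{\frac yn}\Big)>e^{-x}.$$
\end{enumerate}
\end{prop}
{\bf Comments:} Replacing $\mu$ by $\mu/B$ multiplies the densities, the losses and $v^2$ by $B$. Hence (\ref{OI1}) and (\ref{OI2}) have the optimal dependence on $v$, $M$, $x$ and $n$. The proof also shows that, uniformly under {\bf[V]}, the rate $\epsilon_n$ is optimal for selection rules and the rate $\epsilon_n^2$ is optimal for linear combinations of the $\hs_m$.

The next result shows that Theorem \ref{main} requires a new criterion: the second half of {\bf[V]} cannot be dropped from (\ref{old}).

\begin{prop}\label{fail}
Let $s=1$. There are collections of $O(n^{4/3})$ models that satisfy the first inequality of {\bf[V]} with $\epsilon_n\to0$, and for which every minimizer $\hat m$ of (\ref{crit}) satisfies $L_{\hat m}/\min_mL_m\to\infty$ in probability.
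\end{prop}

Finally, Theorem \ref{main} uses the confidence level, while the first part of Theorem \ref{weights} uses a bound on $s$. One cannot dispense with both. A similar phenomenon is known in mean estimation \cite{DLLO16}.

\begin{prop}\label{conf}
For every $\kappa\geq1$ and every $n$ large enough, there are two histogram models for which no single estimator $\hat t$ satisfies, for all bounded $s$ and all $x\geq1$,
$$\p\Big(\|s-\hat t\|^2>\min_mL_m+\kappa\frac{\|s\|_\infty x}n\Big)\leq e^{-x}.$$
\end{prop}

\section{Rates of convergence for classical examples}\label{S3}
In this section, $\ts$ and $y$ are those of Theorem \ref{main}.

\subsection{The histogram case}
If $s$ is bounded, (\ref{OI1}) holds with $v^2=\|s\|_\infty$ for any $M$ partitions, however small their cells.

To compare with \cite{Le12}, take the regular histograms on $[0,1]$ with at most $n$ cells and $x=(\ln n)^\gamma$. Assume, as is done there, that $\min_mR_m\geq\theta_n^2(\ln n)^{2\gamma}$ with $\theta_n\to\infty$. Since $e_{m,m}\leq1$, Corollary \ref{lowtail} shows that, for large $n$ and with probability at least $1-e^{-x}$, we have $nL_m\geq R_m/8$ for all $m$. Thus, with probability at least $1-2e^{-x}$,
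$$\|s-\ts\|^2\leq\Big(1+\frac{C\|s\|_\infty}{\theta_n^2(\ln n)^\gamma}\Big)\min_m\|s-\hs_m\|^2.$$
The leading constant in \cite[Corollary 3.1]{Le12} is $1+O(\theta_n^{-1/2})$.

\subsection{Fourier spaces}\label{Fourier}
Let $S_m$ be the space of trigonometric polynomials of degree at most $m$ on $[0,1]$, of dimension $d_m=2m+1$.

\begin{coro}
Let $s$ be any density in $L^2[0,1]$, let $\M$ be any set of $M$ degrees, and assume $y\leq10^{-4}n$. With probability at least $1-2e^{-x}$,
$$\|s-\ts\|\leq\min_m\|s-\hs_m\|+C\|s\|\,\frac{\ln M+x}{\sqrt n}.$$
\end{coro}
\begin{proof}
We have $\|\Phi_m(z)\|^2=d_m$ and $D_m\geq d_m-\|s\|^2$. The models are nested and $Pt^2\leq\|t\|_\infty\|t\|\|s\|$, so $v_{m,m'}^2\leq\|s\|\sqrt{d_m\vee d_{m'}}$. By Corollary \ref{lowtail}, with probability at least $1-e^{-x}$, for all $m$,
$$nL_m\geq\frac{d_m-\|s\|^2}4-2\|s\|\sqrt{d_m}\,y-\frac{4d_my}n\geq\frac{d_m}8-17\|s\|^2y^2.$$
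Put $\zeta=\|s\|y/\sqrt n$. Then $v_{m,m'}^2y/n\leq3\zeta\sqrt{L_m\vee L_{m'}}+12\zeta^2$, so (\ref{loc}) holds for every $\epsilon\in(0,1]$ with $a^2=15\zeta^2/\epsilon^2$. Let $\ell^2=\min_mL_m$. The choice $\epsilon^2=c^2\zeta/(\zeta+\ell)$ gives $\|s-\ts\|^2\leq\ell^2+C\zeta(\zeta+\ell)$.
\end{proof}

\subsection{Kernel estimators}
The proofs of Proposition \ref{key} and Theorem \ref{main} use the models only through the two variance bounds (\ref{H}) below. Take $\Phi_m(z)=K_m(\cdot-z)$ on $\R^d$, where $K_m\in L^2(\R^d)$ has a Fourier transform bounded by $\kappa\geq1$, for instance $\|K_m\|_1\leq\kappa$. By Plancherel's formula, (\ref{H}) holds with $v^2=4\kappa^2\|s\|_\infty$. Hence (\ref{OI1}) and (\ref{OI2}) hold with this value of $v^2$ for any $M$ such kernel estimators, without any lower bound on the bandwidths.

\section{Proofs}\label{S4}
\subsection{Proof of Proposition \ref{key}}
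If $V>n/2000$ and $\|s\|_\infty\leq B$, the error is $2|P\hat u|\leq2\|s\|\|\hat u\|\leq90\sqrt{BV/n}\,\|\hat u\|$, because $\|s\|^2\leq B$. Since $v_{m,m'}^2\leq B$, it remains to prove the first assertion.

Write $v=v_{m,m'}$, $\delta=\|\hat u\|$ and $\eta=v\sqrt{V/n}$. We have $\langle Y_1,t\rangle=((\Pi_m-\Pi_{m'})t)(X_1)$, and a difference of two orthogonal projections has norm at most $1$. Hence
\begin{equation}\label{H}
\Var\langle Y_1,t\rangle\leq v^2\|t\|^2,\qquad\Var(w(X))\leq v^2\|w\|^2
\end{equation}
for all $t\in L^2(\mu)$ and all linear combinations $w$ of values of $\Phi_m-\Phi_{m'}$. Only (\ref{H}) is used below. We may thus assume $0<v<\infty$, the case $v=0$ following by letting $v\downarrow0$. We write $\p^W$ for the probability given the data.

\medskip
\noindent{\it Step 1: the norms of $w_\pm$.} Let $h_r(t)=1-e^{-\|t\|^2/(2r^2)}$ and $H(r)=n\E h_r(Y_1-Y_2)$. The function $H$ is continuous and tends to $0$ at infinity. Let $r$ be the smallest number such that $r\geq v\sqrt n$ and $H(r)\leq8V$. We claim that, with probability at least $1-e^{-V}$,
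\begin{equation}\label{ev1}
r^2V\leq n^2(\delta^2+\eta^2).
\end{equation}
This is clear if $r=v\sqrt n$. Otherwise $H(r)=8V$, and Lemma \ref{small} gives
$$\p(n^2\delta^2\leq2r^2V)\leq e^V\,\E e^{-n^2\delta^2/(2r^2)}\leq e^{-V}.$$

Let $\bar h$ be the mean of $h_r(Y_i-Y_{i'})$ over all $i\neq i'$. As in \cite{Ho63}, $\lfloor n/2\rfloor\bar h$ is an average over permutations of sums of $\lfloor n/2\rfloor$ independent copies of $h_r(Y_1-Y_2)\in[0,1]$. By Jensen's inequality,
$$\E e^{\lfloor n/2\rfloor\bar h}\leq\big(1+(e-1)H(r)/n\big)^{n/2}\leq e^{7V}.$$
So, with probability at least $1-e^{-V}$,
\begin{equation}\label{ev2}
\frac1n\sum_{i,i'=1}^nh_r(Y_i-Y_{i'})=(n-1)\bar h\leq16V.
\end{equation}

Fix data satisfying (\ref{ev1}) and (\ref{ev2}). With $\p^W$-probability at least $7/8$, the index $j$ satisfies $\sum_ih_r(Y_i-Y_j)\leq128V$. Then at most $128V/(1-e^{-1})\leq k-1$ indices satisfy $\|Y_i-Y_j\|^2>2r^2$, so all of them lie in $J$. Since
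\begin{equation}\label{hr}
\|t\|^2\leq2r^2\quad\Longrightarrow\quad\|t\|^2\leq4r^2h_r(t),
\end{equation}
we get $\sum_{i\notin J}\|Y_i-Y_j\|^2\leq512r^2V$.

Put $\sigma_i=\pm1$ for $i\in I_\pm$. These signs sum to zero, so
$$w_+-\hat u=\hat u-w_-=\frac1n\sum_{i\notin J}\sigma_i(Y_i-Y_j).$$
Given $j$ and $J$, two distinct signs have covariance $-1/(2Vb-1)$. Their covariance matrix therefore has norm at most $2$, and the conditional mean of $\|w_+-\hat u\|^2$ is at most $1024(\delta^2+\eta^2)$. By Markov's inequality, on the event where (\ref{ev1}) and (\ref{ev2}) hold,
\begin{equation}\label{norms}
\p^W\big(\|w_+\|\vee\|w_-\|\leq92(\delta+\eta)\big)\geq3/4.
\end{equation}

\noindent{\it Step 2: the accuracy of $T_\pm$.} We now use the joint law of the data and the resampling. Break the ties with i.i.d.\ uniform variables $U_i$, that is, rank the pairs $A_i=(\|Y_i-Y_j\|,U_i)$, $i\neq j$, in lexicographic order. Given $j$ and $X_j$, these pairs are i.i.d.\ and their law has no atom. Let $A^*$ be the $(k-1)$-th largest, and let $q$ be the mass that this law puts above $A^*$. Then $q$ is distributed as the $(k-1)$-th smallest of $n-1$ independent uniform variables. A binomial variable with parameters $n-1$ and $4k/n$ has mean at least $2k$, so Chernoff's bound gives
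$$\p(q>4k/n)\leq e^{-k/4}\leq e^{-51V}.$$

Condition on $j$, $J$, $(X_i,U_i)_{i\in J}$ and the blocks, and assume $q\leq4k/n$. Then $q\leq824V/n<1/2$. The variables $(X_i,U_i)_{i\notin J}$ are i.i.d., with their original law conditioned on the event $A_i<A^*$, which has probability $1-q$. Let $\bar P$ be the resulting law of $X_i$. For $w$ as in (\ref{H}), the Cauchy--Schwarz inequality gives
$$|\bar Pw-Pw|\leq\frac{\sqrt q}{1-q}\,v\|w\|\leq58\eta\|w\|,\qquad\text{and}\qquad\Var_{\bar P}(w)\leq2v^2\|w\|^2.$$

Condition also on $(X_i)_{i\in I_+}$. This fixes $w_+$. Its means over the $V$ blocks of $I_-$ are independent, with expectation $\bar Pw_+$ and variance at most $6\eta^2\|w_+\|^2$. Each deviates from $\bar Pw_+$ by more than $300\eta\|w_+\|$ with probability at most $1/15000$. Their median does so only if at least $V/2$ of them do, which has probability at most $2^V15000^{-V/2}\leq e^{-V}/22$. The same holds for $w_-$. Hence the event
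$$G=\big\{|T_+-Pw_+|\leq358\eta\|w_+\|,\ \ |T_--Pw_-|\leq358\eta\|w_-\|\big\}$$
satisfies $\p(G^c)\leq e^{-51V}+e^{-V}/11\leq e^{-V}/8$. By Markov's inequality, $\p^W(G)\geq7/8$ with probability at least $1-e^{-V}$.

\medskip
\noindent{\it Step 3: conclusion.} Combining this with (\ref{norms}), we find that, with probability at least $1-3e^{-V}$,
$$\p^W\Big(\Big|\frac{T_++T_-}2-P\hat u\Big|\leq358\cdot92\,\eta(\delta+\eta)\Big)\geq\frac58.$$
The conditional median $T_V$ then satisfies the same bound. This proves (\ref{keyeq}).\hfill$\square$

\subsection{Technical lemmas}
The results of this section are deterministic. We write $\err(m,m')=|\Delta(m,m')-(L_m-L_{m'})|$. We use the parallelogram identity
\begin{equation}\label{para}
\Big\|s-\frac{\hs_{m_1}+\hs_{m_2}}2\Big\|^2=\frac{L_{m_1}+L_{m_2}}2-\frac{\delta_{m_1,m_2}^2}4.
\end{equation}
We also use that, for nonnegative numbers,
\begin{equation}\label{elem}
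\rho\leq\rho_0+\frac\delta{100}\quad\Longrightarrow\quad\rho\delta+\rho^2\leq\rho_0\delta+2\rho_0^2+\frac{\delta^2}{48}\leq\frac{\delta^2}{24}+14\rho_0^2.
\end{equation}
The first lemma is a variant of the inequalities behind the star and midpoint estimators \cite{Au07,KRV22}.

\begin{lemma}\label{geo}
Let $f:\M\to\R$. Let $m_1$ minimize $f$, and let $m_2$ minimize $f(m)-\delta_{m,m_1}^2/4$. Then, for all $m$,
$$\frac{f(m_1)+f(m_2)}2-\frac{\delta_{m_1,m_2}^2}4\leq f(m)-\frac{\delta_{m_1,m}^2+\delta_{m_2,m}^2}{24}.$$
\end{lemma}
\begin{proof}
The left-hand side equals
$$\frac12f(m_1)+\frac12\Big(f(m_2)-\frac{\delta_{m_1,m_2}^2}4\Big)-\frac{\delta_{m_1,m_2}^2}8,$$
which is at most $f(m)-(\delta_{m_1,m}^2+\delta_{m_1,m_2}^2)/8$. By the triangle inequality, $\delta_{m_1,m}^2+\delta_{m_2,m}^2\leq3(\delta_{m_1,m}^2+\delta_{m_1,m_2}^2)$.
\end{proof}

\begin{lemma}\label{det}
Let $\M$ be finite, let $m_o\in\M$, and let $m_1^*,m_2^*$ be given by Lemma \ref{geo} with $f(m)=L_m+2\pi(m)$. Assume that
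\begin{equation}\label{hyp}
\err(m,m')\leq\frac{\delta_{m,m'}^2}{24}+\pi(m)+\pi(m')+\xi
\end{equation}
whenever $m\in\{m_1^*,m_2^*\}$ or $m'=m_o$. Then the estimator (\ref{agg}) satisfies
$$\|s-\ts\|^2\leq L_{m_o}+4\pi(m_o)+2\xi.$$
\end{lemma}
\begin{proof}
By (\ref{hyp}) and Lemma \ref{geo},
$$\Gamma(m_1^*,m_2^*)\leq\xi+\max_m\Big\{\frac{f(m_1^*)+f(m_2^*)}2-\frac{\delta_{m_1^*,m_2^*}^2}4-f(m)+\frac{\delta_{m_1^*,m}^2+\delta_{m_2^*,m}^2}{24}\Big\}\leq\xi.$$
Hence $\Gamma(\hat m_1,\hat m_2)\leq\xi$. Taking $m=m_o$ in the definition of $\Gamma$, and using (\ref{hyp}) and (\ref{para}), we also get $\Gamma(\hat m_1,\hat m_2)\geq\|s-\ts\|^2-L_{m_o}-4\pi(m_o)-\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first part is the second one with $\epsilon=0$. Let $V=\lceil4y\rceil\leq5y$. Then $V\leq n/2000$ and $3M^2e^{-V}\leq e^{-x}$. By Proposition \ref{key}, with probability at least $1-e^{-x}$, all pairs satisfy
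$$\err(m,m')\leq\rho_{m,m'}\delta_{m,m'}+\rho_{m,m'}^2,\qquad\rho_{m,m'}=C_1v_{m,m'}\sqrt{y/n},$$
where $C_1=\sqrt5C_0$. We work on this event. Let $\ell_m=\sqrt{L_m}$, let $m_o$ minimize $L_m$, and put $\ell=\ell_{m_o}$. Assume (\ref{loc}) with $C_1\epsilon\leq1/100$. Then
$$\rho_{m,m'}\leq C_1a+C_1\epsilon(\ell_m\vee\ell_{m'}).$$
Put $\rho_0=C_1(a+2\epsilon\ell)$.

\medskip
\noindent{\it The estimator $\ts$.} In Lemma \ref{det}, take $m_1^*=m_o$. The definition of $m_2^*$ gives $\ell_{m_2^*}^2-\ell^2\leq(\ell_{m_2^*}+\ell)^2/4$, so $\ell_{m_2^*}\leq2\ell$. Every pair containing $m_1^*$ or $m_2^*$ thus satisfies $\ell_m\vee\ell_{m'}\leq2\ell+\delta_{m,m'}$, and therefore $\rho_{m,m'}\leq\rho_0+\delta_{m,m'}/100$. By (\ref{elem}), condition (\ref{hyp}) holds with $\xi=14\rho_0^2$. Hence $\|s-\ts\|^2\leq\ell^2+28\rho_0^2$, which is the announced bound.

\medskip
\noindent{\it The model $\hat m$.} For any $m$, let $t=\ell_m-\ell$ and $g_m=L_m-L_{m_o}=t(2\ell+t)$. We have $\delta_{m,m_o}\leq2\ell+t$ and $\rho_{m,m_o}\leq\rho_0+t/100$. Using $\rho_0t\leq\rho_0^2+t^2/4$ and $t^2\leq g_m$, we obtain
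$$\err(m,m_o)\vee\err(m_o,m)\leq E_0+\frac{g_m}2,\qquad E_0=2\rho_0\ell+3\rho_0^2.$$
It follows that $\max_m\Delta(m_o,m)\leq E_0$. By (\ref{sel}), $g_{\hat m}/2-E_0\leq\Delta(\hat m,m_o)\leq E_0$. Thus $L_{\hat m}\leq\ell^2+4E_0\leq(\ell+4\rho_0)^2$.

For the last assertion, repeat the argument with $\epsilon=0$, using the second part of Proposition \ref{key}.\hfill$\square$

\subsection{Proof of Theorem \ref{weights}}
We apply (\ref{agg}) to the finite collection $\M'$ formed by the models with $x_m\leq n$ and by the null model $\{0\}$, which gets weight $0$. Thus $\sum_{m\in\M'}e^{-x_m}\leq2$. Let
$$V_{m,m'}=\lceil x_m+x_{m'}+x+3\rceil\leq x_m+x_{m'}+5x,\qquad\text{so that}\quad\sum_{m,m'\in\M'}5e^{-V_{m,m'}}\leq e^{-x}.$$

\noindent{\it First part.} We remove the dependence on the confidence level by intersecting intervals, as in \cite{DLLO16}. Fix $m,m'$ and let $\rho_V=C_0\sqrt{BV/n}$. Let $\mathcal I_V$ be the closed interval with center $\Delta_V(m,m')$ and radius $\rho_V\delta_{m,m'}+\rho_V^2$. Let $\hat V$ be the smallest positive integer such that $\bigcap_{V\geq\hat V}\mathcal I_V\neq\emptyset$. It exists because the centers coincide for $V>n/2000$. Define $\Delta(m,m')$ as the midpoint of this intersection.

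For each $V$, with probability at least $1-5e^{-V}$, the number $L_m-L_{m'}$ lies in all the $\mathcal I_{V'}$ with $V'\geq V$. Then $\hat V\leq V$ and $\Delta(m,m')\in\mathcal I_V$, so
\begin{equation}\label{errV}
\err(m,m')\leq2(\rho_V\delta_{m,m'}+\rho_V^2)\leq\frac{\delta_{m,m'}^2}{24}+C_2\frac{BV}n
\end{equation}
for an absolute constant $C_2\geq1$. Choose $\pi(m)=C_2Bx_m/n$; the estimator does not depend on $x$. Taking $V=V_{m,m'}$, we see that, with probability at least $1-e^{-x}$, condition (\ref{hyp}) holds for all pairs with $\xi=5C_2Bx/n$. Lemma \ref{det} gives the bound for all $m\in\M'$. If $x_m>n$, we compare with the null model, whose loss is $\|s\|^2\leq B\leq Bx_m/n$. The bound in expectation follows by integration in $x$.

\medskip
\noindent{\it Second part.} Choose $\Delta(m,m')=\Delta_{V_{m,m'}}(m,m')$ and $\pi(m)=x_m\omega(x_m)/n$. Let $B=\|s\|_\infty$ and $K_0=\sup_{z\geq0}z(C_2B-\omega(z))<\infty$, so that $C_2Bx_m/n\leq\pi(m)+K_0/n$. With probability at least $1-e^{-x}$, inequality (\ref{errV}) holds for all pairs with $V=V_{m,m'}$. Then (\ref{hyp}) holds with $\xi=(5C_2Bx+2K_0)/n$, and we conclude as before.\hfill$\square$

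\subsection{Proof of Theorem \ref{resamp}}
In this section, $\Delta(m,m')=\crit(m)-\crit(m')$.

\begin{lemma}\label{plain}
For all $y\geq2$, with $\rho=C\sqrt{(v_{m,m'}^2y+e_{m,m'}y^2)/n}$,
$$\p\big(\err(m,m')>\rho\,\delta_{m,m'}+\rho^2\big)\leq4e^{-y}.$$
\end{lemma}
\begin{proof}
Expanding (\ref{crit}) gives $L_m-\crit(m)=\|s\|^2+2\nu_n(s_m)+2U_m$, where
$$U_m=\frac1{n(n-1)}\sum_{i\neq j}\langle\Phi_m(X_i)-s_m,\Phi_m(X_j)-s_m\rangle.$$
Put $v=v_{m,m'}$, $\beta^2=ne_{m,m'}$ and $\eta=v\sqrt{y/n}+\beta y/n$. Let $u=s_m-s_{m'}$, $Z_i=Y_i-u$, $\bar Z=\hat u-u$ and $D=\E\|Z_1\|^2$. The argument that gave (\ref{H}) also gives $\|Y_i\|\leq\beta$ almost surely.

For $t\in S_m$ we have $\langle t,\Phi_m(z)-s_m\rangle=t(z)-Pt$. Hence, if $I$ is a uniformly random subset of $\{1,\dots,n\}$ and $w_I=\sum_{i\in I}Z_i$,
$$n(n-1)(U_m-U_{m'})=\sum_{i\neq j}\big(Z_i(X_j)-PZ_i\big)=4\,\E_I\sum_{j\notin I}\big(w_I(X_j)-Pw_I\big).$$
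Fix $I$. We apply (\ref{mom}) first to the real variables $w_I(X_j)-Pw_I$ given $(X_i)_{i\in I}$, and then to $w_I$ itself. This bounds the $L^y$-norm of the inner sum by
$$Cn\eta\,(\E\|w_I\|^y)^{1/y}\leq Cn\eta(\sqrt{nD}+n\eta).$$
By Markov's inequality and (\ref{mom}), each of the bounds
$$|U_m-U_{m'}|\leq C\eta\big(\sqrt{D/n}+\eta\big),\qquad|\nu_n(u)|\leq C\eta\|u\|,\qquad|\langle u,\bar Z\rangle|\leq C\eta\|u\|$$
fails with probability at most $e^{-y}$. By Corollary \ref{lowtail}, so does the bound $\|\bar Z\|^2\geq D/(4n)-4\eta^2$. When all four hold,
$$\delta_{m,m'}^2=\|u+\bar Z\|^2\geq\frac{\|u\|^2}2+\frac D{4n}-C\eta^2.$$
Then $\|u\|+\sqrt{D/n}\leq C(\delta_{m,m'}+\eta)$, and $\err(m,m')\leq C\eta(\delta_{m,m'}+\eta)$.
\end{proof}

Group the models according to $\lfloor R_m\rfloor$. Since $N/(1+N)^2\leq1/4$, we get $\sum_me^{-l_{m,m}}\leq e^{-(\ln n)^\gamma}$. Note also that $2l_{m,m'}=l_{m,m}+l_{m',m'}\geq2$. We apply Lemma \ref{plain} to each pair with $y=2l_{m,m'}$, and Corollary \ref{lowtail} to each $\Phi_m(X)$ with $y=l_{m,m}$. All the resulting bounds hold together with probability at least $1-5e^{-(\ln n)^\gamma}$.

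On this event, (\ref{Vweak}) gives $nL_m\geq R_m/4-6\epsilon_n^2R_m\geq R_m/8$ for all $m$. The number $\rho$ of Lemma \ref{plain} is therefore at most
$$C\epsilon_n\sqrt{L_m\vee L_{m'}}\leq C\epsilon_n\big(\sqrt{L_m}+\delta_{m,m'}\big).$$
For $c$ small enough, (\ref{elem}) yields $\err(m',m)\leq\delta_{m,m'}^2/24+C\epsilon_n^2L_m$. By (\ref{para}) and Lemma \ref{geo} with $f=\crit$, we conclude that, for all $m$,
$$\Big\|s-\frac{\hs_{\hat m_1}+\hs_{\hat m_2}}2\Big\|^2-L_m\leq\sum_{i=1}^2\Big(\frac{\err(\hat m_i,m)}2-\frac{\delta_{\hat m_i,m}^2}{24}\Big)\leq C\epsilon_n^2L_m.$$
\hfill$\square$

\subsection{Proof of Proposition \ref{low}}
Let $\phi_0,\dots,\phi_M$ be distinct nonconstant Rademacher functions. Let $a^2=y/(10n)\leq10^{-3}$ and $\lambda,\tau\in[0,1/4]$. For $1\leq j\leq M$, let $S_j$ be spanned by $1+\lambda\phi_j$, and let $\p_j$ be the law of a sample with density $1+a\phi_j+\tau\phi_0\in[1/2,2]$.

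For every test $\hat k$, some $k$ satisfies $\p_k(\hat k\neq k)>2e^{-x}$. Indeed, otherwise some $k\geq2$ has $\p_1(\hat k=k)\leq4e^{-y}$ and $\p_k(\hat k=k)\geq0.96$. The $\chi^2$-divergence between two of our densities is at most $4a^2$. The Cauchy--Schwarz inequality would then give $0.96^2\leq4e^{-y}(1+4a^2)^n\leq4e^{-0.6y}$, which is false for $y\geq4$.

By Hoeffding's inequality, $\p_k((\nu_n\phi_k)^2>30a^2)\leq e^{-x}$. So, for some $k$, the event
$$\Omega=\{\hat k\neq k,\ (\nu_n\phi_k)^2\leq30a^2\}$$
has $\p_k$-probability larger than $e^{-x}$. Under $\p_k$,
$$L_j=1+a^2+\tau^2-\frac{(1+\lambda a{\bf1}_{j=k})^2}{1+\lambda^2}+\frac{\lambda^2(\nu_n\phi_j)^2}{1+\lambda^2}.$$

For the first part, take $\lambda=a$ and $\tau=0$, and let $\hat k$ minimize $\|\hat t-1-a\phi_j\|$. On $\Omega$ we have $\|s-\hat t\|^2\geq a^2/2$ and $L_k\leq30a^4\leq a^2/4$. The difference is at least $y/(40n)$.

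For the second part, take $\lambda=\tau\geq a$ and $\hat k=\hat m$. On $\Omega$ we have $L_k\leq3\tau^2$ and
$$L_{\hat m}-L_k\geq\frac{2\tau a-30\tau^2a^2}{1+\tau^2}\geq\tau a.$$
Hence $\sqrt{L_{\hat m}}-\sqrt{L_k}\geq a/4\geq\sqrt{y/n}/13$.\hfill$\square$

\medskip
We now justify the comment on {\bf[V]}. Take $M=2$, $x=(\ln n)^\gamma/4$ and $\tau=a/\epsilon$, where $4a\leq\epsilon\leq1$. Then $v_{m,m'}^2\leq2$, $e_{m,m'}\leq3/n$, $R_m\geq n\tau^2$ and $l_{m,m'}\leq Cna^2$. So the inequalities of {\bf[V]} hold with $\epsilon_n=C\epsilon$. With $\lambda=\tau$, the loss of a selection rule is at least $(1+\epsilon/3)\min_mL_m$ on $\Omega$. With $\lambda=a$, the first argument applies to every $\hat t$ in the span of the models, with $\tau^2$ added to all losses. The loss of $\hat t$ is then at least $(1+\epsilon^2/5)\min_mL_m$ on $\Omega$.

\subsection{Proof of Proposition \ref{fail}}
Let $d\asymp n^{1/6}$ and $N\asymp n^{4/3}$ be powers of two. Let $S_0$ be the space of regular histograms with $d$ cells. For $1\leq j\leq N$, let $\psi_j$ be the normalized Haar function of the $j$-th dyadic interval of length $1/N$, and let $S_j=S_0\oplus\R\psi_j$. We have $v_{m,m'}\leq1$ and $R_m\in\{d-1,d\}$. So the first inequality of {\bf[V]} holds with $\epsilon_n^2=O(n^{-1/6}(\ln n)^\gamma)$. Moreover,
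\begin{equation}\label{haar}
\crit(j)-\crit(0)=-(P_n\psi_j)^2+\frac2{n-1}\big(P_n\psi_j^2-(P_n\psi_j)^2\big).
\end{equation}

Let $Z$ count the intervals that contain exactly three observations, all in the same half. Then $\E Z\sim n^3/(24N^2)\to\infty$ and $\E Z(Z-1)\leq(1+o(1))(\E Z)^2$. Hence $\p(Z\geq1)\to1$. For such an interval, (\ref{haar}) is at most $-9N/n^2+6N/(n(n-1))$, which is negative for $n>3$. So, when $Z\geq1$, we have $\crit(\hat m)<\crit(0)$. By (\ref{haar}) this forces $P_n\psi_{\hat m}\neq0$, and thus $L_{\hat m}\geq N/n^2\asymp n^{-2/3}$. Since $\E L_0\leq d/n\asymp n^{-5/6}$, the result follows.\hfill$\square$

\subsection{Proof of Proposition \ref{conf}}
Let $K=16(2\kappa+4)$, $n>K$ and $B\geq2$. Let $A$ be an interval of length $K/(nB)$. Let $S_0$ be the space of constants and $S_1$ the space of histograms on $\{A,A^c\}$. Let $f$ be the density equal to $B$ on $A$ and constant on $A^c$. Then $f\leq1$ on $A^c$ and $\|f-1\|^2\geq BK/(4n)$.

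Suppose that $\hat t$ exists. When $s=f$ we have $\E L_1\leq B/n$, and $A$ contains $K$ observations on average. Apply the assumed bound with $x=2$, and Markov's inequality twice. With probability larger than $1/4$, the set $A$ contains at most $4K$ observations and $\|\hat t-f\|^2\leq BK/(16n)$. On this event, $\|\hat t-1\|^2\geq BK/(16n)$ and $\prod_if(X_i)\leq B^{4K}$.

When $s=1$, the same event therefore has probability larger than $B^{-4K}/4$, while $L_0=0$. The assumed bound with $x=4K\ln B+2$ gives $BK/16\leq\kappa(4K\ln B+2)$. This is false for large $B$.\hfill$\square$

\section{Appendix}\label{S5}
In this section, $Y_1,\dots,Y_n$ are i.i.d.\ in a separable Hilbert space, and $\Var\langle Y_1,t\rangle\leq v^2\|t\|^2$ for all $t$.

We first recall Talagrand's inequality, in Bousquet's version \cite{Bo02} and with unspecified constants. Assume that $\|Y_1\|\leq\beta$. Let $D=\E\|Y_1-\E Y_1\|^2$, and let $S$ be a sum of at most $n$ of the vectors $Y_i-\E Y_i$. Then $\p(\|S\|>2\E\|S\|+C(v\sqrt{nz}+\beta z))\leq e^{-z}$ for all $z>0$. By integration, for all $y\geq2$,
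\begin{equation}\label{mom}
(\E\|S\|^y)^{1/y}\leq C\big(\sqrt{nD}+v\sqrt{ny}+\beta y\big).
\end{equation}
For real variables $D\leq v^2$, so the first term can be dropped.

The next lemma is our main probabilistic tool. It requires no moment of $\|Y_1\|$. The proof combines the characteristic function approach to concentration functions, due to Esseen \cite{Es68} and Hal\'asz \cite{Ha77}, with the Herbst argument for the square of a Lipschitz function, as in \cite{AMS94}.

\begin{lemma}\label{small}
For all $r>0$ such that $r^2\geq nv^2$,
$$\E\exp\Big(-\frac1{2r^2}\Big\|\sum_{i=1}^nY_i\Big\|^2\Big)\leq e^{-H(r)/4},\qquad\text{where }H(r)=n\,\E\Big(1-e^{-\|Y_1-Y_2\|^2/(2r^2)}\Big).$$
\end{lemma}
\begin{proof}
By projection and monotone convergence, we may assume that the space is $\R^p$. Let $G$ be a standard Gaussian vector, so that $\E e^{\mathrm i\langle G,t\rangle/r}=e^{-\|t\|^2/(2r^2)}$. Put
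$$\varphi(g)=\E e^{\mathrm i\langle g,Y_1\rangle/r},\qquad F(g)=\Big(2n\,\E\sin^2\frac{\langle g,Y_1-Y_2\rangle}{2r}\Big)^{1/2}.$$
Then $|\varphi|^2=1-F^2/n$ and $\E F(G)^2=H(r)$. By Fubini's theorem, the expectation to be bounded equals
$$\E\varphi(G)^n\leq\E|\varphi(G)|^n\leq\E e^{-F(G)^2/2}.$$
The function $F$ is bounded. It is $1$-Lipschitz, since the triangle inequality in $L^2$ gives
$$|F(g)-F(g')|^2\leq\frac n{2r^2}\,\E\langle g-g',Y_1-Y_2\rangle^2\leq\frac{nv^2}{r^2}\|g-g'\|^2.$$
The Gaussian logarithmic Sobolev inequality \cite{Gr75} states that $\mathrm{Ent}(f(G)^2)\leq2\E\|\nabla f(G)\|^2$ for Lipschitz $f$. We apply it to $f=e^{-\lambda F^2/2}$, $\lambda>0$. With $\Lambda(\lambda)=\ln\E e^{-\lambda F(G)^2}$, it yields
$$\lambda\Lambda'(\lambda)-\Lambda(\lambda)\leq-2\lambda^2\Lambda'(\lambda).$$
So $(1+2\lambda)\Lambda(\lambda)/\lambda$ is nonincreasing. Its limit at $0$ is $-H(r)$. Hence $\Lambda(1/2)\leq-H(r)/4$.
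\end{proof}

\begin{coro}\label{lowtail}
Assume that $\|Y_1\|\leq\beta$ and let $D=\E\|Y_1-\E Y_1\|^2$. For all $y>0$, with probability at least $1-e^{-y}$,
$$n\Big\|\frac1n\sum_{i=1}^nY_i-\E Y_1\Big\|^2\geq\frac D4-2\Big(v^2+\frac{2\beta^2}n\Big)y.$$
\end{coro}
\begin{proof}
We may assume $\beta>0$. Apply Lemma \ref{small} to the vectors $Y_i-\E Y_i$ with $r^2=nv^2+2\beta^2$. Since $\|Y_1-Y_2\|^2\leq2r^2$, inequality (\ref{hr}) gives $H(r)\geq nD/(2r^2)$. By Markov's inequality, $\|\sum_i(Y_i-\E Y_i)\|^2\leq z$ has probability at most $\exp(z/(2r^2)-nD/(8r^2))$. Take $z=nD/4-2r^2y$.
\end{proof}

\end{document}
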